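\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\U}{\mathcal U}
\newcommand{\f}{\mathbf f}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Points of continuity and bases]{On the determination of the point of continuity properties by subspaces with a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every Banach space failing the point of continuity property has a subspace with a Schauder basis which also fails it. The same is proved for the convex point of continuity property. This settles a question which goes back to Bourgain's work of 1980 on finite-dimensional decompositions. Both statements were known for spaces containing no copy of $\ell_1$.
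\end{abstract}
\maketitle

\section*{Introduction}

The point of continuity property (PCP) and its convex version (CPCP) arose from the study of dentability by Bourgain \cite{B} and by Bourgain and Rosenthal \cite{BR}. The Radon--Nikod\'ym property (RNP) implies the PCP, and the PCP implies the CPCP. The last two properties are distinct \cite{GMS}. A general account is given in \cite{GGMS}.

One would like to detect the failure of such a property in a subspace with good coordinates. The starting point is the following result.

\begin{thrm}[Bourgain \cite{B}; see also \cite{BR}]
A Banach space failing the PCP has a subspace with a finite-dimensional decomposition which fails the PCP.
\end{thrm}

It has been asked since then whether the decomposition can be replaced by a basis; see \cite{LS3}. This is not a formality, since Szarek \cite{S} constructed a space with a finite-dimensional decomposition and no basis.

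For spaces containing no copy of $\ell_1$ the answer is positive, both for the PCP and for the CPCP; see L\'opez-P\'erez and Soler Arias \cite{LS1,LS2}. They also settled the weak$^*$ version of the question.

\begin{thrm}[L\'opez-P\'erez and Soler Arias \cite{LS3}]
A subspace of the dual of a separable space has the weak$^*$ PCP if and only if each of its subspaces with a basis has the weak$^*$ PCP.
\end{thrm}

In these settings one can work with convergent sequences. This is impossible in general: the space of Kadets and Werner \cite{KW} has the Schur property and fails the CPCP.

We answer the question with no assumption on the space. Our two results are:

\medskip
\emph{Theorem \ref{pcp}}: \textit{A Banach space has the PCP if and only if each of its subspaces with a Schauder basis has the PCP.}

\medskip
\emph{Theorem \ref{cpcp}}: \textit{A Banach space has the CPCP if and only if each of its subspaces with a Schauder basis has the CPCP.}
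\medskip

The scheme of the proofs is that of Pavlakos and Petrakis \cite[Proposition 3.1]{PP}, which descends from \cite{B}. Inside a set without small weakly open subsets they grow a bush whose nodes, the differences between consecutive points, are successive blocks up to summable errors. They assume that $\ell_1$ is absent, so by \cite{BFT} the nodes can be taken one at a time from weakly null sequences. As they remark, the nodes then form a basic sequence.

In general, a whole finite family $(y_b)$ of nodes has to go into one block, and its span need not have a good basis. One obtains a good basis by replacing $y_b$ with $y_b+h_b$, where $(h_b)$ is an $\ell_1$-family in a later block. However, this may destroy both the weak accumulation of the nodes at $0$ and the boundedness of the bush. We give two remedies.

If each node is a sum of many small blocks, the added vectors can be made to telescope (Proposition \ref{small}). Otherwise we take for $h_b$ the nodes of a second point, which moves in the same set with a smaller weight. This point needs the help of a third one, and so on. The weights decrease geometrically, while the basis constant does not depend on the number of points used (Proposition \ref{chain}).

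Cutting vectors into small pieces in order to obtain a basis is an idea of Pe\l czy\'nski \cite{P}. Girardi and Johnson \cite{GJ} passed from decompositions to bases, for the complete continuity property, under assumptions on the local structure of the space. Our iterated limits are a variant of the spreading models of Brunel and Sucheston \cite{BS}.

Neither theorem holds with ``unconditional basis'' in place of ``basis''. Indeed, the space of \cite{KW} contains no copy of $c_0$, so its unconditional basic sequences are boundedly complete and span spaces with the RNP.

\section*{Preliminaries}

\textit{The PCP and the CPCP.}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$. Subspaces are closed, and \emph{cofinite} means of finite codimension. For subsets of a bounded set $A$, the words \emph{open} and \emph{dense} refer to the relative weak topology of $A$.

The space $X$ has the PCP (the CPCP) if every non-empty bounded (convex) set has non-empty open subsets of arbitrarily small diameter. This is equivalent to the usual definition by points of weak-to-norm continuity; see \cite{GGMS}.

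A non-empty bounded set $A$ is \emph{$\delta$-thick} if each $x\in A$ lies in the weak closure of
\[
\{x'\in A:\|x'-x\|>\delta\}.
\]
The displayed set is open in $A$. A non-empty open subset of a $\delta$-thick set is $\delta$-thick and has diameter greater than $\delta$. Conversely, if all non-empty open subsets of $A$ have diameter greater than $2\delta$, then $A$ is $\delta$-thick. Thus $X$ fails the PCP (the CPCP) exactly when it contains a (convex) $\delta$-thick set for some $\delta>0$.

\smallskip
\textit{Decompositions.}

A finite-dimensional space is \emph{$K$-basic} if it is $\{0\}$ or has a basis with constant at most $K$. A finite or infinite sequence $(E_i)$ of finite-dimensional subspaces is a \emph{$2$-decomposition} if
\[
\Big\|\sum_{i\le m}z_i\Big\|\le2\Big\|\sum_{i\le n}z_i\Big\|
\qquad(m\le n,\ z_i\in E_i).
\]
In that case $\|z_m\|\le4\|\sum_{i\le n}z_i\|$. Hence, if all $E_i$ are $K$-basic, their bases written one after another form a basic sequence with constant at most $2+4K$.

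We build $2$-decompositions inside a given cofinite subspace $Z$ by Mazur's method \cite[Section 1.a]{LT}. Fix $\kappa_n>0$ with $\prod(1+\kappa_n)\le2$. At each moment there is a \emph{current subspace} $Z'$, which is $Z$ at the start. The next term $E_n$ may be any finite-dimensional subspace of $Z'$. We then reduce $Z'$ to a cofinite subspace all of whose elements $z$ satisfy
\[
\|u\|\le(1+\kappa_n)\|u+z\|\qquad(u\in E_1+\dots+E_n).
\]

Given a \emph{tolerance} $\eta>0$, a vector $y$ is \emph{admissible} if $\dist(y,Z')<\eta$. The admissible vectors form a weak neighbourhood of $0$. To \emph{record} a finite family $(y_b)$ of admissible vectors means to choose $\tilde y_b\in Z'$ with $\|y_b-\tilde y_b\|<\eta$, and to take the span of the $\tilde y_b$ as the next term of the decomposition.

\smallskip
\textit{Null sets.}

For $\f=(f_1,\dots,f_k)\in B_{X^*}^k$ put $|y|_\f=\max_l|f_l(y)|$. A set $H$ is \emph{$(k,\eps)$-null} if for every $\f\in B_{X^*}^k$ there is $y\in H$ with $|y|_\f<\eps$. We use two facts.
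\begin{itemize}
\item[(N1)] If $0$ is in the weak closure of $H$, then $H$ has a finite $(k,\eps)$-null subset for all $k$ and $\eps>0$.
\item[(N2)] If a bounded subset $H$ of a subspace $Y$ is $(k,\eps)$-null for every $k$, then $0$ is in the weak closure of $H+\eps B_Y$.
\end{itemize}
For (N1), note that the weak$^*$ open sets $\{\f:|y|_\f<\eps\}$, $y\in H$, cover the compact set $B_{X^*}^k$. For (N2), the Hahn--Banach theorem and compactness give a point $y^{**}$ of norm at most $\eps$ in the weak$^*$ closure of $H$ in $Y^{**}$. By Goldstine's theorem, $-y^{**}$ is in the weak$^*$ closure of $\eps B_Y$.

\smallskip
\textit{A guiding example.}

Let $H=\{e_i-e_j:i<j\}\subset\ell_1$. By the pigeonhole principle, the set $\{e_i-e_j:i<j\le n\}$ is $(k,\eps)$-null when $n$ is large. So $0$ is in the weak closure of $H$, although no sequence in $H$ is weakly null. Finite null sets of this kind will replace weakly null sequences.

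\section{Iterated limits and sums of small blocks}

\begin{dfn}
Let $\theta>0$. A finite family $(h_i)$ is \emph{$\theta$-independent} if $\|\sum a_ih_i\|\ge\theta\sum|a_i|$ for all scalars $a_i$. A set is \emph{$\theta$-large} if it contains $\theta$-independent families of every finite length, and \emph{$\theta$-small} otherwise.

A \emph{null ultrafilter} is an ultrafilter on $X$ which contains $B_X$ and converges weakly to $0$. It is \emph{$\theta$-large} if all its members are $\theta$-large. This forces $\theta\le1$.
\end{dfn}

\begin{lem}\label{ideal}
Finite unions and translates of $\theta$-small sets are $\theta$-small.
\end{lem}

\begin{proof}
The first statement holds because subfamilies of $\theta$-independent families are $\theta$-independent.

For the second, let $(h_i)_{i\le2m}$ be $\theta$-independent and let $v\in X$. It suffices to show that one of the families $(h_i+v)_{i\le m}$ and $(h_i+v)_{i>m}$ is $\theta$-independent. Suppose not. Then there are coefficient vectors $a,b$ of $\ell_1$-norm one, supported on the respective halves, whose combinations have norm less than $\theta$. Choose $s,t$ with $|s|+|t|=1$ such that $c=sa+tb$ satisfies $\sum c_i=0$. Then $\|c\|_1=1$ and $\|\sum c_ih_i\|=\|\sum c_i(h_i+v)\|<\theta$, a contradiction.
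\end{proof}

\begin{ntt}
Let $\U_1,\dots,\U_M$ be null ultrafilters. The \emph{iterated limit} of a bounded function $\phi$ on $B_X^M$ is
\[
\lim_{y_1,\U_1}\cdots\lim_{y_M,\U_M}\phi(y_1,\dots,y_M).
\]
Iterated limits commute with finite maxima and minima. We write $\nu(\U_1,\dots,\U_M)$ for the iterated limit of $\|\frac1M\sum y_i\|$, and we put
\begin{gather*}
\ell(\U)=\inf_M\nu(\underbrace{\U,\dots,\U}_{M}),\\
\sigma(y_1,\dots,y_M)=\max_{\pm}\Big\|\frac1M\sum_{i=1}^M\pm y_i\Big\|
=\sup_{f\in B_{X^*}}\frac1M\sum_{i=1}^M|f(y_i)|.
\end{gather*}
\end{ntt}

\begin{lem}\label{select}
Let $\U_1,\dots,\U_M$ be null ultrafilters.
\begin{itemize}
\item[(i)] Suppose that the iterated limit of $\phi$ lies in an open interval $J$. Then there is a rule which assigns to non-empty finite sets $F_1,\dots,F_{i-1}$, chosen in accordance with it, a set $H_i\in\U_i$, so that any successive choices $F_i\subset H_i$ give $\phi(F_1\times\dots\times F_M)\subset J$.
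\item[(ii)] The iterated limit $N(a)$ of $\|\sum a_iy_i\|$ is a seminorm in $a$ which does not increase when a coordinate of $a$ is replaced by $0$. Consequently the iterated limit of $\sigma$ is at most $2\nu(\U_1,\dots,\U_M)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\phi_i(y_1,\dots,y_i)$ be the iterated limit in the remaining variables. Suppose that $\phi_{i-1}$ maps $F_1\times\dots\times F_{i-1}$ into $J$; for $i=1$ this is the hypothesis. Then
\[
H_i=\{y\in B_X:\phi_i(F_1\times\dots\times F_{i-1}\times\{y\})\subset J\}
\]
is a finite intersection of members of $\U_i$. Any choice $F_i\subset H_i$ continues the induction.

(ii) Fix $y_1,\dots,y_{i-1}$. The iterated limit of $\|\sum a_jy_j\|$ in $y_{i+1},\dots,y_M$ is a convex continuous function of $y_i$, hence weakly lower semicontinuous. Its limit along $\U_i$ is therefore at least its value at $0$. Taking the remaining limits gives the first statement. The second follows by separating the positive signs from the negative ones.
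\end{proof}

\begin{lem}\label{alt}
Let $\U$ be a null ultrafilter.
\begin{itemize}
\item[(i)] If $\ell(\U)>2\theta$, then $\U$ is $\theta$-large.
\item[(ii)] Suppose that $2\ell(\U)<\eps$, and let $H\in\U$ and $k\ge1$. At any stage of the construction of a $2$-decomposition, and with any tolerance, one can record, one at a time, finitely many vectors of $H$ which form a $(k,\eps)$-null set.
\end{itemize}
\end{lem}

\begin{proof}
(i) Taking all ultrafilters equal to $\U$, we obtain a seminorm $N$ on $c_{00}$. It is invariant under the right shift, and $N(a)\le\|a\|_1$. Let $a\ge0$ be supported in $\{1,\dots,m\}$ with $\sum a_i=1$. The mean of $a$ and its first $M-1$ shifts differs from $\frac1M\mathbf1_{\{1,\dots,M\}}$ by at most $2m/M$ in the $\ell_1$-norm. Letting $M\to\infty$ gives $N(a)\ge\ell(\U)$. For general $a$, Lemma \ref{select}(ii) yields
\[
2N(a)\ge N(|a|)\ge\ell(\U)\|a\|_1.
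\]

Put $\phi(y_1,\dots,y_m)=\min_{\|a\|_1=1}\|\sum a_iy_i\|$. On $B_X^m$ this function is a uniform limit of minima over finite subsets of the sphere. Its iterated limit is thus at least $\ell(\U)/2>\theta$. By Lemma \ref{select}(i), every member of $\U$ contains a $\theta$-independent family of length $m$.

(ii) Choose $M$ such that the $M$-fold $\nu(\U,\dots,\U)$ is less than $\eps/2$, and let $n=kM$. By Lemma \ref{select}(ii), the function
\[
\phi(y_1,\dots,y_n)=\max_{i_1<\dots<i_M}\sigma(y_{i_1},\dots,y_{i_M})
\]
has iterated limit less than $\eps$. At every stage the set of admissible vectors belongs to $\U$. So Lemma \ref{select}(i) lets us choose and record $y_1,\dots,y_n\in H$ in turn, with $\phi(y_1,\dots,y_n)<\eps$. Each $f\in B_{X^*}$ then satisfies $|f(y_i)|\ge\eps$ for fewer than $M$ indices. As $n>k(M-1)$, the set $\{y_1,\dots,y_n\}$ is $(k,\eps)$-null.
\end{proof}

The next result is the first of our two ways of producing a basis. Nothing is assumed about bases of the spaces $E_i$.

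\begin{prop}\label{small}
Suppose that $X$ carries a $\theta$-large null ultrafilter. Let $E_1,\dots,E_M$ be a $2$-decomposition in a cofinite subspace $Z$, and let $\eta>0$. For $t$ in a finite set $T$, let
\[
z^t=\sum_{i=1}^Mz_i^t,\qquad z_i^t\in E_i,\quad\|z_i^t\|\le\eta.
\]
Then there is a $(16/\theta)$-basic subspace $G\subset Z$ with $\dist(z^t,G)\le\eta$ for all $t\in T$.
\end{prop}

\begin{proof}
Choose a cofinite $Z'\subset Z$ such that $\|u\|\le2\|u+v\|$ for $u\in\sum E_i$ and $v\in Z'$. The set $\{y\in B_X:\dist(y,Z')<\theta/3\}$ is $\theta$-large. Take a $\theta$-independent family in it, move its terms into $Z'$ by less than $\theta/3$, and multiply them by $3/4$. This gives a $(\theta/2)$-independent family $(e_{t,i})_{t\in T,\,1\le i\le M}$ in $B_{Z'}$. Put $e_{t,0}=0$ and let $G$ be the span of the vectors
\[
w_{t,i}=z_i^t+\eta(e_{t,i}-e_{t,i-1})\qquad(t\in T,\ 1\le i\le M).
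\]
Since $\sum_iw_{t,i}=z^t+\eta e_{t,M}$, we have $\dist(z^t,G)\le\eta$.

Let $g=\sum a_{t,i}w_{t,i}$ and put $a_{t,M+1}=0$. Then $g=u+v$, where
\[
u=\sum_{t,i}a_{t,i}z_i^t,\qquad
v=\eta\sum_{t,i}(a_{t,i}-a_{t,i+1})e_{t,i}.
\]
We have $\|u\|\le2\|g\|$ and $\|v\|\le3\|g\|$. Hence $V=\sum_{t,i}|a_{t,i}-a_{t,i+1}|$ satisfies $\eta V\le6\|g\|/\theta$. Also
\begin{equation}\label{var}
|a_{t,r}|\le\sum_{i=r}^M|a_{t,i}-a_{t,i+1}|.
\end{equation}
In particular, the $w_{t,i}$ are linearly independent.

Order them by increasing $i$, and arbitrarily for fixed $i$. An initial partial sum $g'$ of $g$ keeps, for some $r$, all terms with $i<r$ and some terms with $i=r$. Write $g'=u'+v'$ as above. By \eqref{var},
\[
\|u'\|\le2\|u\|+\eta\sum_t|a_{t,r}|\le4\|g\|+\eta V.
\]
Again by \eqref{var}, replacing a tail of a sequence $(a_{t,i})_i$ by zeros does not increase its contribution to $V$. So $\|v'\|\le\eta V$. Therefore
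\[
\|g'\|\le(4+12/\theta)\|g\|\le16\|g\|/\theta.\qedhere
\]
\end{proof}

\section{Thick sets in subspaces with a basis}

We now reduce both theorems to finding suitable finite sets of nodes.

\begin{dfn}
An \emph{accuracy} is a triple $(k,\eps,Z)$, where $k\ge1$, $0<\eps\le1$ and $Z$ is a cofinite subspace. A \emph{$(K,\delta)$-fan} of this accuracy is a finite set $F\subset X$ such that
\begin{itemize}
\item[(a)] $F$ is $(k,\eps)$-null;
\item[(b)] $\|y\|\ge\delta$ for all $y\in F$;
\item[(c)] there is a $K$-basic $G\subset Z$ with $\dist(y,G)<\eps$ for all $y\in F$.
\end{itemize}
\end{dfn}

Suppose that we choose a sequence of $(K,\delta)$-fans. Each time, we may take $Z$ to be the current subspace of a $2$-decomposition and adopt $G$ as its next term. The closed span $Y$ of all the spaces $G$ then has a basis. We call it the \emph{subspace generated by the fans}.

\begin{lem}\label{critP}
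Let $D_0,D_1,\dots$ be non-empty sets with bounded union, let $K\ge1$ and $\delta>0$, and let $\eps_j\in(0,1]$ with $\sum\eps_j<\infty$. Suppose that for all $j$, $x\in D_j$, $k$ and $Z$ there is a $(K,\delta)$-fan $F$ of accuracy $(k,\eps_j,Z)$ with $x+F\subset D_{j+1}$. Then $X$ has a subspace with a basis which fails the PCP.
\end{lem}

\begin{proof}
Discarding finitely many indices, we may assume that $3\eps_j<\delta/2$ for all $j$. Fix $x_0\in D_0$. We construct countable sets $C_j\subset D_j$, starting with $x_0\in C_0$. For each $x\in C_j$ and each $k$ we choose a fan $F(j,x,k)$ as in the hypothesis and add $x+F(j,x,k)$ to $C_{j+1}$. These choices can be made in one sequence: at stage $n$, treat the finitely many untreated triples for which $k\le n$ and $x$ was put in $C_j$ before that stage. Let $Y$ be the subspace generated by the fans.

Put $r_j=3\sum_{i<j}\eps_i$ and
\[
L_j=\{u\in Y:\|x_0+u-x\|\le r_j\text{ for some }x\in C_j\}.
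\]
The set $L=\bigcup L_j$ is bounded and contains $0$. Let $u\in L_j$, with corresponding point $x\in C_j$. The bounded set
\[
H=\Big\{g\in Y:\dist\Big(g,\bigcup_kF(j,x,k)\Big)<\eps_j\Big\}
\]
is $(k,2\eps_j)$-null for every $k$. By (N2), $0$ is in the weak closure of $H+2\eps_jB_Y$. Each $v\in H+2\eps_jB_Y$ is at distance less than $3\eps_j$ from an element of some $F(j,x,k)$. Hence $u+v\in L_{j+1}$ and $\|v\|>\delta/2$. So $L$ is $(\delta/2)$-thick.
\end{proof}

A \emph{polytope} is the convex hull of a non-empty finite set.

\begin{lem}\label{critC}
Let $\mathcal P$ be a non-empty family of polytopes with bounded union, and let $K\ge1$ and $\delta>0$. Suppose that for every $P\in\mathcal P$, every $x\in P$ and every accuracy, there are a $(K,\delta)$-fan $F$ of that accuracy and $P'\in\mathcal P$ with $P\cup(x+F)\subset P'$. Then $X$ has a subspace with a basis which fails the CPCP.
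\end{lem}

\begin{proof}
We construct $P_0\subset P_1\subset\cdots$ in $\mathcal P$. Given $P_{n-1}$, take a finite $(1/n)$-net in it. Apply the hypothesis to the points of the net in turn, with $k=n$ and $\eps=1/n$, enlarging the polytope each time. Call the last polytope $P_n$. Let $Y$ be the subspace generated by the fans, fix $x_0\in P_0$, and put
\[
L=\Big\{u\in Y:\dist\Big(x_0+u,\bigcup_nP_n\Big)<1\Big\}.
\]
This set is bounded and convex, and it contains $0$.

Let $u\in L$ and choose $x\in\bigcup P_n$ with $\|x_0+u-x\|<1$. For large $n$, a point of the net in $P_{n-1}$ lies within $1/n$ of $x$. Let $F_n$ be its fan. The set $H_n=\{g\in Y:\dist(g,F_n)<1/n\}$ is $(n,2/n)$-null. For $n$ large enough, each $g\in H_n$ satisfies $\|g\|>\delta/2$ and
\[
\dist(x_0+u+g,P_n)\le\|x_0+u-x\|+2/n<1.
\]
So $L$ is $(\delta/2)$-thick.
\end{proof}

Proposition \ref{small} supplies fans whenever long averages of nodes stay away from $0$.

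\begin{lem}\label{average}
Suppose that $X$ carries a $\theta$-large null ultrafilter. Let $(k,\eps,Z)$ be an accuracy, let $M>4/\eps$, and let $\U_1,\dots,\U_M$ be null ultrafilters with $\nu(\U_1,\dots,\U_M)>\gamma>0$. Then there are finite sets $F_1,\dots,F_M$ such that
\[
F=\frac1M(F_1+\dots+F_M)
\]
is a $(16/\theta,\gamma)$-fan of accuracy $(k,\eps,Z)$. Moreover, each $F_i$ can be taken inside a member of $\U_i$ which is prescribed after $F_1,\dots,F_{i-1}$ have been chosen.
\end{lem}

\begin{proof}
Start a $2$-decomposition in $Z$ with tolerance $\eps/2$. By (N1) and Lemma \ref{select}(i), we can successively choose and record finite $(k,\eps)$-null sets $F_i\subset B_X$, inside the prescribed members, so that every element of $F$ has norm greater than $\gamma$. As $|\cdot|_\f$ is a seminorm, $F$ is $(k,\eps)$-null.

Each element $\frac1M\sum y_i$ of $F$ is at distance less than $\eps/2$ from $\sum\frac1M\tilde y_i$. The summands of the latter vector lie in successive terms of the decomposition and have norm at most $2/M<\eps/2$. Apply Proposition \ref{small} with $\eta=\eps/2$.
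\end{proof}

\section{Proofs of the two theorems}

For the PCP it remains to handle the case where there are many $\ell_1$-families, but averages of nodes taken at different points can be small. The smallness of these averages is what allows us to use the $\ell_1$-families without losing weak accumulation.

\begin{prop}\label{chain}
Let $A$ be a $\delta$-thick set with $\diam A\le1$. Suppose that for each $x\in A$ we are given a $\theta$-large null ultrafilter $\U_x$ containing $A-x$. Suppose also that every non-empty open subset of $A$ contains finite sequences $p_1,\dots,p_M$ with $\nu(\U_{p_1},\dots,\U_{p_M})$ arbitrarily small. Then $X$ has a subspace with a basis which fails the PCP.
\end{prop}

\begin{proof}
Put $\lambda=\delta/4\le1/4$, $K=2+64/(\lambda\theta)$ and
\[
D=\Big\{\sum_{i=0}^\infty\lambda^ix_i:x_i\in A\Big\}.
\]
Fix $x=\sum\lambda^ix_i\in D$ and an accuracy $(k,\eps,Z)$. By Lemma \ref{critP}, with all $D_j$ equal to $D$, it is enough to find a $(K,\delta/2)$-fan $F$ of this accuracy with $x+F\subset D$. Let $\eta=\min\{\eps/4,\theta/2\}$ and choose $m\ge1$ with $\lambda^{m+1}<\eta$.

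We shall construct a finite tree whose root $\varnothing$ has rank $m+1$. A vertex $a$ of rank $i+1$ has a non-empty set $S_a$ of successors, which have rank $i$. A vertex $a$ of rank $0$ is a leaf, and for it $S_a$ is empty. Each vertex $a$ carries a point $p_a\in A$, with $p_\varnothing=x_{m+1}$. Each vertex $b$ of rank $i\le m$ also carries a vector $h_b$, and we write $y_b=p_b-x_i$. The following will hold for every vertex $a$ of positive rank.
\begin{itemize}
\item[(1)] $\|y_b\|>\delta$ and $p_a+h_b\in A$ for all $b\in S_a$.
\item[(2)] The family $(h_b)_{b\in S_a}$ is $\theta$-independent.
\item[(3)] The families $(y_b)_{b\in S_a}$ and $(h_b)_{b\in S_a}$ are recorded, with tolerance $\eta$, as consecutive terms $E_a,E_a'$ of a $2$-decomposition in $Z$. One decomposition serves for the whole tree.
\item[(4)] For every $\f\in B_{X^*}^k$ there is $b\in S_a$ such that $|y_b|_\f<\eta$ and $|h_c|_\f<\eta$ for all $c\in S_b$.
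\end{itemize}

We first derive the fan from these properties. All the vectors $y_b$ and $h_b$ lie in $B_X$, since $\diam A\le1$. Put $w_b=y_b+\lambda h_b$. For each leaf $b_0$, with ancestors $b_1,\dots,b_{m+1}=\varnothing$, let
\begin{equation}\label{node}
y=\sum_{i=0}^m\lambda^iw_{b_i}.
\end{equation}
Let $F$ be the set of these vectors. Regrouping the terms gives
\[
x+y=p_{b_0}+\sum_{i=1}^{m+1}\lambda^i(p_{b_i}+h_{b_{i-1}})+\sum_{i>m+1}\lambda^ix_i.
\]
By (1) this point belongs to $D$, and
\[
\|y\|\ge\|y_{b_0}\|-\sum_{i\ge1}\lambda^i\diam A>\delta-\tfrac43\lambda>\delta/2.
\]

Given $\f\in B_{X^*}^k$, start at the root and use (4) to choose $b_m,b_{m-1},\dots,b_0$ in turn. Then $|y_{b_i}|_\f<\eta$ for $i\le m$, and $|h_{b_i}|_\f<\eta$ for $i<m$. For the remaining vector $h_{b_m}$ we use only its norm. The vector \eqref{node} therefore satisfies
\[
|y|_\f\le\frac{1+\lambda}{1-\lambda}\,\eta+\lambda^{m+1}<3\eta<\eps.
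\]
So $F$ is $(k,\eps)$-null.

Next put $\tilde w_b=\tilde y_b+\lambda\tilde h_b$, and let $G_a\subset E_a+E_a'$ be the span of $(\tilde w_b)_{b\in S_a}$. We have $\|\tilde w_b\|\le(1+\eta)(1+\lambda)<2$. By (2) and (3), for all scalars $t_b$,
\[
\Big\|\sum_{b\in S_a}t_b\tilde w_b\Big\|
\ge\frac\lambda4\Big\|\sum_{b\in S_a}t_b\tilde h_b\Big\|
\ge\frac{\lambda\theta}8\sum_{b\in S_a}|t_b|.
\]
Thus $G_a$ is $16/(\lambda\theta)$-basic. In the order of recording, the spaces $G_a$ form a $2$-decomposition. Their sum $G\subset Z$ is therefore $K$-basic. Replacing $w_{b_i}$ by $\tilde w_{b_i}$ in \eqref{node} gives $\dist(y,G)\le\frac53\eta<\eps$. Hence $F$ is the required fan.

We turn to the construction. Call a finite sequence $p_1,\dots,p_M$ in $A$ a \emph{cluster} if
\[
\nu(\U_{p_1},\dots,\U_{p_M})<\frac{\eta}{2k}.
\]
For a cluster, the iterated limit of $\sigma$ is less than $\eta/k$ by Lemma \ref{select}(ii). By its \emph{rule} we mean the rule of Lemma \ref{select}(i) for $\phi=\sigma$ and $J=(-\infty,\eta/k)$. We need the following fact.

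\smallskip
\noindent$(*)$ \textit{Let $u\in A$ and let $W$ be a weakly open neighbourhood of $0$. There is a finite list of clusters such that all their terms $p$ satisfy $p-u\in W$ and $\|p-u\|>\delta$, and such that for each $\f\in B_{X^*}^k$ all terms $p$ of some cluster in the list satisfy $|p-u|_\f<\eta$.}
\smallskip

Indeed, for each $\f$ the set
\[
\{p\in A:p-u\in W,\ \|p-u\|>\delta,\ |p-u|_\f<\eta\}
\]
is open in $A$, and it is non-empty because $A$ is $\delta$-thick. So it contains a cluster. The same cluster works on a weak$^*$ neighbourhood of $\f$, and the compactness of $B_{X^*}^k$ gives $(*)$.

We treat the vertices of positive rank in order of decreasing rank. The vertices of one rank are treated cluster by cluster, and within a cluster in the order of its terms. A vertex $a$ of rank $i+1$ is treated in two steps.

First apply $(*)$ with $u=x_i$ and with $W$ the set of currently admissible vectors. For each term of each cluster in the list, create a separate successor $b$ of $a$ and let $p_b$ be that term. Record $(y_b)_{b\in S_a}$.

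Secondly, let $H$ be the set of those vectors of $A-p_a$ which are now admissible. It belongs to $\U_{p_a}$. If $a\ne\varnothing$, then $a=a_j$, where $a_1,\dots,a_M$ are the vertices created from one cluster. The sets
\[
F_r=\{h_c:c\in S_{a_r}\}\qquad(r<j)
\]
have already been chosen. In this case intersect $H$ with the member of $\U_{p_a}$ which the rule of the cluster assigns to $F_1,\dots,F_{j-1}$. As $\U_{p_a}$ is $\theta$-large, the resulting set contains a $\theta$-independent family $(h_b)_{b\in S_a}$. Choose one and record it.

Properties (1)--(3) hold by construction. To check (4), fix $a$ and $\f$. By $(*)$, the vertices $a_1,\dots,a_M\in S_a$ of some cluster all satisfy $|y_{a_j}|_\f<\eta$. If they are leaves, we are done. Otherwise suppose that each $a_j$ has a successor $c_j$ with $|h_{c_j}|_\f\ge\eta$. Since we followed the rule of the cluster,
\[
\eta\le\sum_{l=1}^k\frac1M\sum_{j=1}^M|f_l(h_{c_j})|
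\le k\,\sigma(h_{c_1},\dots,h_{c_M})<\eta,
\]
which is impossible. So (4) holds with $b=a_j$ for some $j$.
\end{proof}

\begin{thm}\label{pcp}
A Banach space has the PCP if and only if each of its subspaces with a Schauder basis has the PCP.
\end{thm}

\begin{proof}
The PCP passes to subspaces. For the converse, let $A\subset X$ be $\delta$-thick. After scaling, we may assume that $\diam A\le1$. For $\theta>0$ let $O(\theta)$ be the union of the $\theta$-small open subsets of $A$.

\smallskip
\emph{Case 1: $O(\theta)$ is dense in $A$ for every $\theta>0$.}
Put $\eps_j=2^{-j}$ and $D_j=O(\eps_j/5)$. Let $x\in D_j$, and let $V$ be an $(\eps_j/5)$-small open neighbourhood of $x$ in $A$. Put
\[
H=\{x'-x:x'\in V\cap D_{j+1},\ \|x'-x\|>\delta\}.
\]
Since $A$ is $\delta$-thick and $D_{j+1}$ is dense, $0$ is in the weak closure of $H$. Choose a null ultrafilter $\U$ containing $H$. By Lemma \ref{ideal}, $H$ is $(\eps_j/5)$-small. Lemma \ref{alt}(i) then gives $2\ell(\U)\le4\eps_j/5<\eps_j$.

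Given $k$ and $Z$, apply Lemma \ref{alt}(ii) in $Z$ with tolerance $\eps_j$. The terms of the resulting $2$-decomposition have dimension at most one, so their sum is $2$-basic. We obtain a $(2,\delta)$-fan $F\subset H$ of accuracy $(k,\eps_j,Z)$. As $x+F\subset D_{j+1}$, Lemma \ref{critP} applies.

\smallskip
\emph{Case 2: $O(\theta)$ is not dense in $A$ for some $\theta>0$.}
Replace $A$ by a non-empty open subset disjoint from $O(\theta)$. Now all non-empty open subsets of $A$ are $\theta$-large. For $x\in A$, consider the sets
\[
((A-x)\cap W)\setminus S,
\]
where $W$ is a weak neighbourhood of $0$ and $S$ is $\theta$-small. By Lemma \ref{ideal} they form a filter base of non-empty sets. Any ultrafilter $\U_x$ extending it is a $\theta$-large null ultrafilter containing $A-x$.

If the last hypothesis of Proposition \ref{chain} holds, that proposition finishes the proof. If not, there are a non-empty open $V\subset A$ and $\gamma>0$ such that
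\[
\nu(\U_{x_1},\dots,\U_{x_M})>\gamma\qquad(M\ge1,\ x_1,\dots,x_M\in V).
\]
Let $D$ be the set of all averages $\frac1M\sum x_i$ of finite sequences in $V$. Fix $x=\frac1M\sum x_i\in D$ and an accuracy $(k,\eps,Z)$. Repeating all terms the same number of times, we may assume that $M>4/\eps$. Lemma \ref{average}, with the prescribed sets $V-x_i\in\U_{x_i}$, gives a $(16/\theta,\gamma)$-fan $F$ of this accuracy with $x+F\subset D$. Apply Lemma \ref{critP} with all $D_j$ equal to $D$.
\end{proof}

The sets $D_j$ of Case 1 need not be convex, so the CPCP requires a different alternative. We ask whether the points at which $\ell$ is small can be reached from everywhere by short steps.

\begin{thm}\label{cpcp}
A Banach space has the CPCP if and only if each of its subspaces with a Schauder basis has the CPCP.
\end{thm}

\begin{proof}
The CPCP passes to subspaces. For the converse, let $C\subset X$ be convex and $\delta$-thick with $\diam C\le1$. For each $x\in C$ fix a null ultrafilter $\U_x$ containing
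\[
H_x=\{y\in C-x:\|y\|>\delta\}.
\]
For $\gamma,\eta>0$ define $R_0=\{x\in C:\ell(\U_x)<\gamma\}$. For an ordinal $\alpha>0$, let $R_\alpha$ be the set of those $x\in C$ for which $0$ is in the weak closure of
\[
\Big\{y\in\eta B_X:x+y\in\bigcup_{\beta<\alpha}R_\beta\Big\}.
\]
These sets increase, as we may take $y=0$. So they are eventually equal to a set $R(\gamma,\eta)$. The \emph{order} of $x\in R(\gamma,\eta)$ is the least $\alpha$ with $x\in R_\alpha$.

\smallskip
\emph{Case 1: $O=C\setminus R(\gamma,\eta)$ is non-empty for some $\gamma,\eta>0$.}
Since the sets $R_\alpha$ stabilize, for each $u\in O$ there is a convex weak neighbourhood $W_u$ of $0$ with
\[
C\cap\big(u+(2W_u\cap\eta B_X)\big)\subset O.
\]
A polytope $P\subset O$ is norm compact. It is thus covered by finitely many of the norm neighbourhoods $u+(W_u\cap\frac\eta2B_X)$, $u\in P$. If $W(P)$ is the intersection of the corresponding sets $W_u$, then
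\begin{equation}\label{tube}
C\cap\big(P+(W(P)\cap\tfrac\eta2B_X)\big)\subset O.
\end{equation}
The left-hand side of \eqref{tube} is convex and contains $P$.

We verify the hypothesis of Lemma \ref{critC} for the family of all polytopes in $O$. Fix such a polytope $P$, a point $x\in P$ and an accuracy $(k,\eps,Z)$. As $x\notin R_0$, we have $\ell(\U_x)\ge\gamma$. By Lemma \ref{alt}(i), $\U_x$ is $(\gamma/3)$-large. Choose $M>\max\{4/\eps,2/\eta\}$ and apply Lemma \ref{average} to $M$ copies of $\U_x$, with lower bound $\gamma/2$. We put $P_0=P$, prescribe that
\[
F_i\subset(C-x)\cap W(P_{i-1}),
\]
and then define
\[
P_i=\co\Big(P_{i-1}\cup\big(x+\tfrac1M(F_1+\dots+F_i)\big)\Big).
\]
For this to make sense we must check inductively that $P_i\subset O$. The added points belong to $C$ by convexity. They also belong to $P_{i-1}+\frac1MF_i$, and $\frac1MF_i\subset W(P_{i-1})\cap\frac\eta2B_X$. Hence $P_i\subset O$ by \eqref{tube} for $P_{i-1}$.

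We obtain a $(48/\gamma,\gamma/2)$-fan $F$ of the given accuracy with $P\cup(x+F)\subset P_M$, as required.

\smallskip
\emph{Case 2: $R(\gamma,\eta)=C$ for all $\gamma,\eta>0$.}
If $\ell(\U_u)>0$ for some $u\in C$, use Lemma \ref{alt}(i) to fix $\theta$ such that $X$ carries a $\theta$-large null ultrafilter. Otherwise put $\theta=1$. We apply Lemma \ref{critC} to the family of all polytopes in $C$. Given $x\in C$ and an accuracy $(k,\eps,Z)$, it suffices to find a $(2+64/\theta,\delta/8)$-fan $F$ of this accuracy with $x+F\subset C$.

Let $\eta=\min\{\eps,\delta\}/40$, and compute orders with this $\eta$ and $\gamma=\eta/2$. Start a $2$-decomposition in $Z$. We grow a tree of points $p_a\in C$ level by level, beginning with $p_\varnothing=x$ at depth $0$. If $p_a$ has order $0$, then $a$ is a leaf. Otherwise let $d$ be the depth of $a$ and put $\eta_d=2^{-d-1}\eta$. By (N1) we can choose, and record with tolerance $\eta_d$, a finite $(k,\eta_d)$-null family $(y_b)_{b\in S_a}$ in $\eta B_X$ such that each $p_b=p_a+y_b$ has smaller order than $p_a$. The tree is finitely branching and has no infinite branch. By K\"onig's lemma it is finite. Let $T$ be its set of leaves.

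Given $\f\in B_{X^*}^k$, we can pass from each non-terminal vertex of depth $d$ to a successor $b$ with $|y_b|_\f<\eta_d$. Hence $\{p_a-x:a\in T\}$ is $(k,\eta)$-null. We claim that there is a $(16/\theta)$-basic $G_0\subset Z$ with
\begin{equation}\label{near}
\dist(p_a-x,G_0)<3\eta\qquad(a\in T).
\end{equation}
If $x$ has order $0$, take $G_0=\{0\}$. If not, then $\ell(\U_x)>0$, so Proposition \ref{small} is available with our $\theta$. The vector $p_a-x$ is at distance less than $\eta$ from the sum of the $\tilde y_b$ along the path to $a$. These summands have norm at most $2\eta$ and lie in distinct terms of the decomposition. Proposition \ref{small} now gives \eqref{near}.

Start a new $2$-decomposition in $Z$ whose first term is $G_0$, and use the tolerance $\eta$. Every leaf $a$ satisfies $2\ell(\U_{p_a})<\eta$. By Lemma \ref{alt}(ii), for each leaf in turn we can record, one vector at a time, a finite $(k,\eta)$-null set $F_a\subset H_{p_a}$. The sum $G$ of all terms of the new decomposition is $(2+64/\theta)$-basic. Put
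\[
F=\bigcup_{a\in T}(p_a-x+F_a).
\]
Then $x+F\subset C$, and $F$ is $(k,2\eta)$-null. By \eqref{near}, an element $p_a-x+y$ of $F$ is at distance less than $4\eta$ from $g+\tilde y\in G$ for some $g\in G_0$. Finally, $g$ and $\tilde y$ lie in different terms of a $2$-decomposition, so
\[
\|p_a-x+y\|\ge\tfrac14\|\tilde y\|-4\eta\ge\tfrac14(\delta-\eta)-4\eta>\delta/8.
\]
As $4\eta<\eps$, the set $F$ is the required fan.
\end{proof}

\textbf{Problem.} Is strong regularity (see \cite{GGMS}) determined by subspaces with a basis? Our constructions move one point of the thick set at a time, and they do not decide this question.

\end{document}
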